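\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{Convergence of the Penalty Method for Wave Maps\\ in Two Space Dimensions with Ill-Prepared Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\ue}{u^{\varepsilon}}
\newcommand{\ee}{e^{\varepsilon}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{Main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\maketitle

\begin{abstract}
We study the limit $\e\to0$ of the system $\Box u+\e^{-2}\nabla F(u)=0$, where the potential $F$ has a nondegenerate minimum on a compact manifold $N$. We assume only that the energy is locally bounded. In two space dimensions we prove that all limits are weak wave maps into $N$ if and only if the eigenvalues of the Hessian of $F$ are constant on $N$. In particular, penalization by the squared distance converges along subsequences, globally in time, for every compact target and for large ill-prepared data. No symmetry of $N$ or $F$ is needed. The restriction on the dimension is sharp: in every dimension $d\ge3$ the conclusion can fail, even when $N$ is a round circle and $F$ is half the squared distance near $N$.
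\end{abstract}

\tableofcontents

\section{Introduction and plan of the paper}

\subsection{Introduction}

This paper concerns the strong constraint limit $\e\to0$ for the semilinear system
\begin{equation}\label{pen}
\partial_t^2\ue-\Delta\ue+\frac1{\e^2}\nabla F(\ue)=0 .
\end{equation}
Here $t\in\R$, $x\in\R^d$, the field $\ue$ takes values in $\R^n$, and the {\em potential} $F\ge0$ vanishes on a compact submanifold $N$, the {\em target}. Solutions with bounded energy approach $N$. D'Alembert's principle predicts that their limit is a {\em wave map}, that is, a solution of
\begin{equation}\label{wm}
\partial_t^2u-\Delta u=A_u(\partial_tu,\partial_tu)-\sum_{i=1}^dA_u(\partial_iu,\partial_iu),\qquad u(t,x)\in N,
\end{equation}
where $A$ is the second fundamental form of $N$.

For $d=2$ we determine exactly when this prediction is correct for all data of bounded energy: the eigenvalues of $\nabla^2F(p)$ must be independent of $p\in N$. We also show that for $d\ge3$ this condition is no longer sufficient.

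In field theory $N$ is the manifold of vacua and \eqref{wm} is the associated $\sigma$-model. The components of $\ue$ normal to $N$ behave like Klein--Gordon fields with masses $\sqrt{\lambda_j}/\e$, where the $\lambda_j$ are the positive eigenvalues of the Hessian. Data are called {\em well prepared} if they converge strongly and these components carry no energy in the limit. For {\em ill-prepared} data, such as an initial velocity which is not tangent to $N$, the normal components have amplitude of order $\e$ and energy of order one. Their quadratic interactions may then survive in the limit.

The problem without space variables is classical. Rubin and Ungar \cite{RU} and Takens \cite{Ta} showed that normal oscillations exert a force when their frequencies vary along $N$; see also Bornemann \cite{Bo}. Keller and Rubinstein \cite{KR} derived the corresponding limit system for \eqref{pen} by formal expansions. Shatah and Zeng \cite{SZ} justified the limit for smooth data, locally in time.

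For data of finite energy, \eqref{pen} was used by Shatah \cite{Sh} to construct global weak wave maps into spheres, and by Freire \cite{Fr} for compact homogeneous spaces. These proofs pass to the limit in the conservation laws generated by a transitive symmetry group. For general targets and $d=2$, Freire, M\"uller and Struwe \cite{FMS1,FMS2} proved that weak limits of smooth wave maps with bounded energy are weak wave maps. M\"uller and Struwe then obtained global weak solutions from a viscous approximation \cite{MS1} and from a spatial discretization \cite{MS2}. Both of these approximations take values in $N$. To our knowledge, the convergence of \eqref{pen} in the energy class for a general target has remained open, even for well-prepared data and $F=\frac12\dist(\cdot,N)^2$ near $N$. The parabolic analogue is a theorem of Chen and Struwe \cite{CS}.

There are two obstacles. The first is that small energy does not keep $\ue$ pointwise close to $N$, because the equation has no smoothing effect and $H^1(\R^2)\not\subset L^\infty$. We use instead a dispersive bound for the time average of $\sup_x\dist(\ue,N)$ on cells of size $\e$. The second is that the equation for the tangential momentum contains terms of order one involving the normal oscillations. We add a corrector to the momentum which removes these terms when the eigenvalues are constant, including any resonant cases. What is left has the structure needed for the compactness method of \cite{FMS1,FMS2}.

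\subsection{Plan of the paper}

\begin{itemize}
\item Section 2 contains the notation and the tools from harmonic analysis and measure theory. The hypotheses and the two Main Theorems are stated in Section 3.
\item In Section 4 we extract a limit and define the set $S$ where energy concentrates. A Strichartz estimate shows that, off $S$, no energy is carried by values of $\ue$ away from $N$.
\item In Section 5 we construct the corrected tangential momentum and compute its equation.
\item In Section 6 we prove that the defect measure of the remaining quadratic term is concentrated on $S$.
\item Section 7 removes $S$ and completes the proof of Main Theorem \ref{t1}.
\item Section 8 gives the counterexample in dimension $d\ge3$.
\end{itemize}

\section{Preliminaries}

\subsection{Notations}

We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of $\e$ and of the balls under consideration.
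\begin{itemize}
\item[a)] $B_r(x)$ is a ball in space, $B_r=B_r(0)$, and $\BB_r(z)$ is a Euclidean ball in space-time, with $z=(t,x)$.
\item[b)] $\partial=(\partial_0,\dots,\partial_d)$ is the space-time gradient, with $\partial_0=\partial_t$. Repeated Greek indices are summed, and are raised with the metric $\operatorname{diag}(1,-1,\dots,-1)$. Thus $\Box=\partial^\alpha\partial_\alpha=\partial_t^2-\Delta$.
\item[c)] For $d=2$, $\dive$ and $\curl$ are the {\em Euclidean} operators on space-time $\R^3$, and $\PP$ is the orthogonal projection of $L^2(\R^3;\R^3)$ onto divergence free fields.
\item[d)] $\Pi(p)$ is the orthogonal projection onto $T_pN$, $D_\xi$ is the derivative in the direction $\xi$, and $\nabla^N$ is the gradient on $N$. For $\xi,\tau\in T_pN$ we have $A_p(\xi,\tau)=(D_\xi\Pi)\tau$, which is normal to $N$ and symmetric in $\xi,\tau$.
\item[e)] A point near $N$ is written uniquely as $p+\nu$, with $p\in N$ and $\nu$ small and normal at $p$. We set $\delta(y)=\min\{1,\dist(y,N)\}$.
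\end{itemize}

\subsection{Technical tools}

\subsubsection{A Strichartz estimate}

Free waves on $\R^{1+2}$ satisfy $\|w\|_{L^6_{t,x}}\lesssim\|w(0)\|_{\dot H^{1/2}}+\|\partial_tw(0)\|_{\dot H^{-1/2}}$, see \cite{Str}. Apply this to $(-\Delta)^{1/4}w$, and use Duhamel's formula, the energy estimate and the Sobolev embedding $H^{1/2,6}(\R^2)\subset L^\infty$. On the time interval $[0,1]$ this gives
\begin{equation}\label{str}
\|w\|_{L^1_tL^\infty_x}\lesssim\|w(0)\|_{H^1}+\|\partial_tw(0)\|_{L^2}+\|\Box w\|_{L^1_tL^2_x}.
\end{equation}

\subsubsection{Jacobians}

\begin{lemma}\label{ljac}
For $a,b\in H^1(\R^3)\cap L^\infty(\R^3)$,
\[
\|\PP(a\,\partial b)\|_{L^1_tL^2_x}\lesssim\|\partial a\|_{L^2}\|\partial b\|_{L^2}.
\]
\end{lemma}

\begin{proof}
The field $W=\PP(a\,\partial b)\in L^2$ satisfies $\dive W=0$ and $\curl W=\partial a\times\partial b$. By the theorem of Coifman, Lions, Meyer and Semmes \cite{CLMS}, the norm of $\partial a\times\partial b$ in the Hardy space $\mathcal H^1(\R^3)$ is at most $C\|\partial a\|_{L^2}\|\partial b\|_{L^2}$. Now $\partial W$ is obtained from $\curl W$ by Riesz transforms, which are bounded on $\mathcal H^1$ \cite{Ste}. Hence $\|\partial W\|_{L^1}$ obeys the same bound. For almost every $t$ we have $W(t)\in L^2(\R^2)$, so the Sobolev inequality $\|W(t)\|_{L^2}\lesssim\|\nabla_xW(t)\|_{L^1}$ applies. It remains to integrate in $t$.
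\end{proof}

\subsubsection{Two facts about measures}

\begin{lemma}\label{lden}
Let $\kappa,m$ be positive Radon measures on an open set $U\subset\R^3$, and let $S$ be a Borel set. If for every $z\in U\setminus S$
\[
\kappa(\BB_r(z))\le o(1)\,m(\overline{\BB_r(z)})\qquad\text{as }r\to0,
\]
then $\kappa(U\setminus S)=0$.
\end{lemma}

\begin{proof}
Fix a compact set $Z\subset U\setminus S$, a compact neighbourhood $Z'\subset U$ of $Z$, and $\theta>0$. Choosing radii whose spheres are $\kappa$-null, we find around each point of $Z$ a closed ball $\BB\subset Z'$ with $\kappa(\BB)\le\theta m(\BB)$. The Besicovitch covering theorem gives $\kappa(Z)\lesssim\theta m(Z')$, and $\theta$ is arbitrary.
\end{proof}

By {\em length} we mean one-dimensional Hausdorff measure.

\begin{lemma}\label{lcap}
Let $\sigma$ be a signed Radon measure on an open set $U\subset\R^3$, concentrated on a countable union of Borel sets of finite length. If $\sigma=\dive g+h$ with $g\in L^2_{loc}$ and $h\in L^1_{loc}$, then $\sigma=0$.
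\end{lemma}

\begin{proof}
A compact set $Z\subset U$ of finite length has zero Lebesgue measure and zero $2$-capacity \cite[Section 4.7]{EG}. Thus there are test functions $0\le\chi_j\le1$, equal to $1$ on $Z$, with supports shrinking to $Z$ and $\|\partial\chi_j\|_{L^2}\to0$. Testing with $\chi_j$ gives $\sigma(Z)=0$. The claim follows by inner regularity.
\end{proof}

\section{Statement of the problem and Main Results}

\subsection{Basic facts on the penalized system}

We make the following assumptions on the potential.
\begin{itemize}
\item[\bf(H)] $F\in C^\infty(\R^n)$ is nonnegative and $\liminf_{|y|\to\infty}F(y)>0$. The set $N=F^{-1}(0)$ is a compact connected smooth submanifold without boundary. For $p\in N$, the matrix $M(p)=\nabla^2F(p)$ has kernel $T_pN$. Finally, $\nabla^2F$ has at most polynomial growth if $d=2$, and is bounded if $d\ge3$.
\end{itemize}
They imply
\begin{equation}\label{coer}
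\delta(y)^2\lesssim F(y),\qquad y\in\R^n.
\end{equation}

The energy density of a solution is
\[
\ee=\tfrac12|\partial\ue|^2+\e^{-2}F(\ue).
\]
On a ball, the map $u\mapsto\nabla F(u)$ is locally Lipschitz from $H^1$ to $L^2$. By the standard energy method (see \cite{SS}), data in $H^1_{loc}\times L^2_{loc}$ therefore generate a unique solution $\ue\in C(\R;H^1_{loc})\cap C^1(\R;L^2_{loc})$ of \eqref{pen}, and
\begin{equation}\label{cone}
\int_{B_r(x)}\ee(t)\le\int_{B_{r+|t-s|}(x)}\ee(s)\qquad\text{for all }s,t,x,r.
\end{equation}
For periodic data the energy of a period cell is conserved. If $Y\in C_c^\infty(\R^n;\R^{n\times n})$, mollification of $\ue$ justifies the identity
\begin{equation}\label{chain}
\partial^\alpha\big(Y(\ue)\partial_\alpha\ue\big)=(D_{\partial^\alpha\ue}Y)(\ue)\,\partial_\alpha\ue-\e^{-2}(Y\nabla F)(\ue).
\end{equation}

We consider a sequence $\e\to0$ and data such that
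\begin{equation}\tag{\bf ID}
\begin{gathered}
\sup_\e\int_{B_R}\ee(0)\,dx<\infty\quad\text{for every }R,\\
(\ue(0),\partial_t\ue(0))\wto(u_0,u_1)\quad\text{weakly in }L^2_{loc}.
\end{gathered}
\end{equation}
This covers data of bounded energy on the whole space and on tori. A {\em weak wave map} is a map $u\in H^1_{loc}(\R^{1+d};N)$, with $\partial u\in L^\infty_{loc}(\R;L^2_{loc})$, which satisf\mbox{}ies \eqref{wm} in distributions.

\subsection{Main results}

We say that $F$ has {\em constant spectrum} if the eigenvalues of $M(p)$, counted with multiplicity, do not depend on $p\in N$.

\begin{Main}\label{t1}
Let $d=2$, assume {\rm(H)}, and let $\ue$ be solutions of \eqref{pen} satisfying {\rm(ID)}. Along a subsequence the following holds.
\begin{itemize}
\item[\bf(i)] $\ue\to u$ in $C_{loc}(\R;L^2_{loc})$ and $\partial\ue\wto\partial u$ weakly-$*$ in $L^\infty_{loc}(\R;L^2_{loc})$. The map $u$ takes values in $N$.
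\item[\bf(ii)] $\partial u$ is weakly continuous in time with values in $L^2_{loc}$, and
\[
u(0)=u_0,\qquad\partial_tu(0)=\Pi(u_0)u_1,\qquad
\frac12\int|\partial u(t)|^2dx\le\liminf_{\e\to0}\int\ee(0)\,dx.
\]
\item[\bf(iii)] If $F$ has constant spectrum, every such limit $u$ is a weak wave map on $\R^{1+2}$.
\end{itemize}
Conversely:
\begin{itemize}
\item[\bf(iv)] If $F$ does not have constant spectrum, there are solutions satisfying {\rm(ID)} none of whose limits is a weak wave map.
\end{itemize}
\end{Main}

\begin{remark}
The main assertion is (iii). Parts (i) and (ii) are routine, and (iv) is the finite-dimensional effect of \cite{RU,Ta}.

Any potential equal to $\frac12\dist(\cdot,N)^2$ near $N$ has constant spectrum. By Nash's embedding theorem, (iii) thus applies to every closed connected Riemannian target. For fixed finite-energy data with $u_0\in N$ and $u_1\in T_{u_0}N$, it gives a global weak wave map whose energy does not exceed the initial energy. So the solutions whose existence was proved in \cite{MS1} can also be constructed by penalization.

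We do not claim that the limit is unique.
\end{remark}

Part (iii) has no analogue in higher dimensions.

\begin{Main}\label{t2}
Let $d\ge3$. There is a potential $F$ on $\R^4$ satisfying {\rm(H)} such that
\begin{itemize}
\item[\bf(i)] $N$ is a round circle, and $F=\frac12\dist(\cdot,N)^2$ wherever $\dist(\cdot,N)<1$;
\item[\bf(ii)] there are solutions of \eqref{pen} satisfying {\rm(ID)} none of whose limits is a weak wave map.
\end{itemize}
\end{Main}

\section{Uniform estimates}

\subsection{Compactness from the energy bound}

\begin{proposition}\label{pcomp}
Under {\rm(H)} and {\rm(ID)}, parts {\rm(i)} and {\rm(ii)} of Main Theorem \ref{t1} hold in every dimension $d\ge2$.
\end{proposition}

\begin{proof}
By \eqref{cone}, $\ee$ is bounded in $L^\infty_{loc}(\R;L^1_{loc})$. By \eqref{coer}, $\delta(\ue)=O(\e)$ in $L^\infty_{loc}(\R;L^2_{loc})$. In particular, for small $\e$ and bounded $t$, we have $\dist(\ue(t),N)<1$ on at least half of any fixed ball. Poincar\'e's inequality then bounds $\ue$ in $L^\infty_{loc}(\R;H^1_{loc})$. The theorems of Rellich and Arzel\`a--Ascoli give (i) and $u(0)=u_0$, as well as the weak continuity of $\nabla_xu$.

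Choose $Y\in C_c^\infty(\R^n;\R^{n\times n})$ with $Y(p+\nu)=\Pi(p)$ near $N$. Since $\nabla F(p+\nu)=M(p)\nu+O(|\nu|^2)$ and $\Pi M=0$, we have $|Y\nabla F|\lesssim\delta^2\lesssim F$. By \eqref{chain}, the time derivative of $Y(\ue)\partial_t\ue$ is bounded in $L^\infty_{loc}(\R;H^{-1}_{loc}+L^1_{loc})$. Hence $Y(\ue)\partial_t\ue$ converges weakly in $L^2_{loc}$, locally uniformly in time. Its limit is $\Pi(u)\partial_tu=\partial_tu$, and at $t=0$ this limit equals $\Pi(u_0)u_1$. The energy bound follows by lower semicontinuity.
\end{proof}

\subsection{The concentration set}

From here to the end of Section 7 we take $d=2$. After a further extraction,
\[
\ee\,dt\,dx\wto\mu,\qquad\delta(\ue)\,\ee\,dt\,dx\wto\kappa
\]
as Radon measures on $\R^3$. For $z=(t_0,x_0)$ and $r>0$ set
\[
\eta(z,r)=\frac1{2r}\,\mu\big(\overline{\BB_{4r}(z)}\big),\qquad
S=\Big\{z:\ \limsup_{r\to0}\eta(z,r)>0\Big\}.
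\]
If $s,t\in[t_0-r,t_0+r]$, then \eqref{cone} bounds the energy in $B_r(x_0)$ at time $t$ by the energy in $B_{3r}(x_0)$ at time $s$. Averaging in $s$ gives
\begin{equation}\label{slice}
\limsup_{\e\to0}\ \sup_{|t-t_0|\le r}\int_{B_r(x_0)}\ee(t)\,dx\le\eta(z,r).
\end{equation}
By the Vitali covering lemma, each Borel set $\{z:\limsup_{r\to0}\eta(z,r)>1/l\}$ has locally finite length. Thus $S$ is a countable union of Borel sets of finite length.

\subsection{Dispersive estimate for the distance to the target}

We now rescale so that the normal masses are of order one and apply a Strichartz estimate. Such a rescaling is a familiar device in singular limits, see for instance \cite{DM}. Here it is applied on each cell of size $\e$ separately, and it preserves the energy because $d=2$.

\begin{lemma}\label{lcell}
There is $\eta_0\in(0,1]$ with the following property. Let $w$ solve \eqref{pen} with $\e=1$, let $e$ be its energy density, and suppose that $\sup_{0\le t\le1}\int_{B_2}e(t)\le\eta\le\eta_0$. Then
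\begin{equation}\label{cell}
\int_0^1\!\!\int_{B_1}\delta(w)\,e\,dx\,dt\lesssim\sqrt\eta\int_0^1\!\!\int_{B_2}e\,dx\,dt.
\end{equation}
\end{lemma}

\begin{proof}
Let $\bar w$ be the mean of $w(0)$ on $B_2$. Poincar\'e's inequality gives $\|w(0)-\bar w\|_{L^2(B_2)}\lesssim\sqrt\eta$. Since $\delta$ is $1$-Lipschitz, \eqref{coer} yields $\delta(\bar w)\lesssim\sqrt\eta$. If $\eta_0$ is small, there is therefore $p\in N$ with $|\bar w-p|\lesssim\sqrt\eta$. The bound on $\partial w$ now implies
\[
\sup_{0\le t\le1}\|w(t)-p\|_{H^1(B_2)}\lesssim\sqrt\eta.
\]
By (H), $|\nabla F(w)|\lesssim|w-p|+|w-p|^q$ for some $q\ge1$. Sobolev's inequality gives $\|\nabla F(w(t))\|_{L^2(B_2)}\lesssim\sqrt\eta$.

Take $\chi\in C_c^\infty(B_2)$ equal to $1$ on $B_1$. Then
\[
\Box\big(\chi(w-p)\big)=-\chi\nabla F(w)-2\nabla\chi\cdot\nabla w-(\Delta\chi)(w-p)
\]
is $O(\sqrt\eta)$ in $L^1([0,1];L^2)$. It follows from \eqref{str} that
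\[
\int_0^1\|\delta(w(t))\|_{L^\infty(B_1)}\,dt\lesssim\sqrt\eta.
\]
Finally, \eqref{cone} gives $\sup_{0\le t\le1}\int_{B_1}e(t)\le\int_0^1\!\int_{B_2}e$. The product of the last two estimates bounds the left side of \eqref{cell}.
\end{proof}

\begin{proposition}\label{pkappa}
The measure $\kappa$ is concentrated on $S$.
\end{proposition}

\begin{proof}
Suppose $\eta(z,r)<\eta\le\eta_0$, and let $Z\subset\BB_r(z)$ be compact. Cover $Z$ by those cells $[t,t+\e]\times B_\e(x)$, $(t,x)\in\e\mathbb Z^3$, which meet it. For small $\e$, the larger cells $[t,t+\e]\times B_{2\e}(x)$ lie in $\BB_r(z)$, and they have bounded overlap. By \eqref{slice}, Lemma \ref{lcell} applies to each map $w(s,y)=\ue(t+\e s,x+\e y)$. Summing over the cells,
\[
\int_Z\delta(\ue)\,\ee\lesssim\sqrt\eta\int_{\BB_r(z)}\ee.
\]
Let $\e\to0$, exhaust the ball by compact sets, and let $\eta\downarrow\eta(z,r)$. We obtain
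\[
\kappa(\BB_r(z))\lesssim\eta(z,r)^{1/2}\mu(\overline{\BB_r(z)}).
\]
Lemma \ref{lden} concludes the proof.
\end{proof}

\section{The corrected tangential momentum}

\subsection{Construction of the corrector}

Let $V\subset N$ be an open set on which $M$ has a smooth spectral decomposition
\begin{equation}\label{spec}
M=\sum_{j=0}^k\lambda_jP_j,\qquad P_0=\Pi,\qquad\lambda_0=0,\qquad\lambda_j>0\ \text{ for }j\ge1.
\end{equation}
Here the $P_j$ are mutually orthogonal projections whose sum is the identity. For $p\in V$ and $\xi\in T_pN$, consider Kato's generator of adiabatic transport \cite{Ka},
\[
K_\xi=\sum_{j=0}^k(D_\xi P_j)P_j.
\]
Differentiating $\sum_jP_j^2=I$ shows that $K_\xi$ is antisymmetric. Also $K_\xi P_j=(D_\xi P_j)P_j$, and transposition gives $P_jK_\xi=-P_jD_\xi P_j$. Hence $[K_\xi,P_j]=D_\xi P_j$. In particular
\begin{equation}\label{kato}
D_\xi M=[K_\xi,M]+\sum_j(D_\xi\lambda_j)P_j,\qquad
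K_\xi\tau=A(\xi,\tau)\quad\text{for }\tau\in T_pN.
\end{equation}

For $c\in\R^n$ define a vector field near $V$ by
\[
X_c(p+\nu)=\Pi(p)c+K_{\Pi(p)c}\,\nu.
\]
The second term is the corrector. Let $X$ be the matrix determined by $c\cdot X\zeta=X_c\cdot\zeta$ for all $c,\zeta\in\R^n$. On $V$ we have $X=\Pi$.

\begin{lemma}\label{lgeo}
Let $p\in V$, $\zeta\in\R^n$ and $\tau=\Pi(p)\zeta$. Then
\begin{equation}\label{g1}
(D_\zeta X)(p)\,\zeta=A_p(\tau,\tau)=K_\tau X(p)\zeta.
\end{equation}
Moreover, locally uniformly in $p\in V$,
\begin{equation}\label{g2}
(X\nabla F)(p+\nu)=\frac12\sum_{j\ge1}|P_j\nu|^2\,\nabla^N\lambda_j(p)+O(|\nu|^3).
\end{equation}
\end{lemma}

\begin{proof}
Fix $c$ and put $\xi=\Pi(p)c$. Write $\zeta=\tau+\zeta^\perp$. At $p$,
\[
D_\zeta X_c=(D_\tau\Pi)c+K_\xi\zeta^\perp.
\]
The matrix $D_\tau\Pi$ is symmetric and $(I-\Pi)D_\tau\Pi=(D_\tau\Pi)\Pi$. Therefore
\[
\zeta\cdot(D_\tau\Pi)c=c\cdot A(\tau,\tau)+\zeta^\perp\cdot A(\tau,\xi).
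\]
By the antisymmetry of $K_\xi$ and \eqref{kato},
\[
\zeta\cdot K_\xi\zeta^\perp=-\zeta^\perp\cdot K_\xi\tau=-\zeta^\perp\cdot A(\xi,\tau).
\]
Adding these identities gives \eqref{g1}, since $A$ is symmetric.

Next, $\nabla F(p+\nu)=M\nu+\frac12\nabla^3F(p)(\cdot,\nu,\nu)+O(|\nu|^3)$ and $M\xi=0$. Thus
\[
(X_c\cdot\nabla F)(p+\nu)=\tfrac12\nu\cdot(D_\xi M)\nu+K_\xi\nu\cdot M\nu+O(|\nu|^3).
\]
Insert \eqref{kato}. Since $\nu\cdot[K_\xi,M]\nu=-2K_\xi\nu\cdot M\nu$, only the derivatives of the eigenvalues remain. This is \eqref{g2}.
\end{proof}

\subsection{Equation for the momentum}

Assume that $F$ has constant spectrum. Then the spectral projections are fixed polynomials in $M$, so \eqref{spec} holds with $V=N$. Cut off $X$ away from $N$ so that $X\in C_c^\infty(\R^n;\R^{n\times n})$. Choose antisymmetric matrices $K^1,\dots,K^n\in C_c^\infty(\R^n;\R^{n\times n})$ such that $\sum_i\zeta_iK^i(p)=K_{\Pi(p)\zeta}$ for $p\in N$. Set
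\[
J^\e_\alpha=X(\ue)\,\partial_\alpha\ue,\qquad
\Omega^\e_\alpha=\sum_iK^i(\ue)\,\partial_\alpha\ue_i.
\]

\begin{proposition}\label{pmom}
If $F$ has constant spectrum, then
\begin{equation}\label{mom}
\partial^\alpha J^\e_\alpha=\Omega^{\e,\alpha}J^\e_\alpha+\mathcal R^\e,\qquad
|\mathcal R^\e|\lesssim\delta(\ue)\,\ee.
\end{equation}
\end{proposition}

\begin{proof}
The expression $(D_\zeta X)(y)\zeta-\sum_i\zeta_iK^i(y)X(y)\zeta$ is quadratic in $\zeta$. Its coefficients are smooth and compactly supported, and by \eqref{g1} they vanish on $N$. It is therefore bounded by $C\delta(y)|\zeta|^2$ for all $y\in\R^n$. By \eqref{g2} and \eqref{coer}, $|X\nabla F|\lesssim\delta^3\lesssim\delta F$ on $\R^n$. Now apply \eqref{chain} with $Y=X$.
\end{proof}

Note that \eqref{mom} holds everywhere, including at points where $\ue$ is far from $N$.

\section{Convergence of the quadratic term}

This section follows the strategy of Freire, M\"uller and Struwe \cite{FMS1,FMS2}, which combines a Coulomb gauge in space-time, Hardy space estimates and concentration compactness. We give the proofs in the form needed here. Fix an open ball $U\subset\R^3$.

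\subsection{Change of gauge}

The next lemma is H\'elein's construction of Coulomb frames \cite{He}, in the version given by Schikorra \cite{Sch} for the antisymmetric potentials of Rivi\`ere \cite{Ri}.

\begin{lemma}\label{lgauge}
Let $\Omega_0,\Omega_1,\Omega_2\in L^2(U)$ take values in the antisymmetric $n\times n$ matrices. There is $G\in H^1(U;SO(n))$ such that $\|\partial G\|_{L^2}\le2\|\Omega\|_{L^2}$ and
\[
\omega_\alpha=(\partial_\alpha G+G\Omega_\alpha)G^T
\]
satisfies $\dive\omega=0$ in $U$.
\end{lemma}

\begin{proof}
By the direct method, $\int_U|\partial G+G\Omega|^2=\int_U|\omega|^2$ has a minimizer in $H^1(U;SO(n))$. Comparison with $G=I$ gives the bound. Let $\xi\in C_c^\infty(U;\R^{n\times n})$ be antisymmetric. At $\exp(s\xi)G$ the functional equals $\int_U|\omega+s\,\partial\xi|^2+O(s^2)$. Hence $\int_U\omega\cdot\partial\xi=0$. Since each $\omega_\alpha$ is antisymmetric, $\dive\omega=0$.
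\end{proof}

\subsection{Localization of the defect measure}

\begin{proposition}\label{pdef}
Let $\omega^\e,g^\e:U\to\R^3$ converge weakly in $L^2(U)$ to $\omega,g$. Assume that
\[
\dive\omega^\e=0,\qquad\omega^\e=\sum_{l=1}^{l_0}a^\e_l\,\partial b^\e_l,\qquad|g^\e|^2\lesssim\ee,
\]
where $a_l^\e,b_l^\e$ are bounded in $H^1(U)\cap L^\infty(U)$. Then, along a subsequence,
\[
\omega^\e\cdot g^\e\wto\omega\cdot g+\sigma
\]
as measures, where $\sigma$ is concentrated on $S\cap U$.
\end{proposition}

\begin{proof}
We may assume that $a_l^\e\to a_l$ and $b_l^\e\to b_l$ weakly in $H^1$ and almost everywhere. A tilde denotes the difference between a sequence and its limit, for example $\tilde g=g^\e-g$. After a further extraction, as measures on $U$,
\[
\tilde\omega\cdot\tilde g\wto\sigma,\qquad
\sum_l\big(|\partial\tilde a_l|^2+|\partial\tilde b_l|^2\big)\wto m.
\]
Then $\omega^\e\cdot g^\e\wto\omega\cdot g+\sigma$, and it remains to locate $\sigma$.

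Let $\overline{\BB_r(z)}\subset U$ and $\phi\in C_c^\infty(\BB_r(z))$. Choose $\chi\in C_c^\infty(\BB_r(z))$ with $0\le\chi\le1$ and $\chi=1$ on the support of $\phi$. Omitting the index $l$, we have
\begin{align*}
\chi^2(a^\e\partial b^\e-a\,\partial b)
={}&(\chi\tilde a)\,\partial(\chi\tilde b)+\partial(\chi^2a\tilde b)\\
&+\Big[\chi^2\tilde a\,\partial b-\tilde b\,\partial(\chi^2a)-\chi\tilde a\tilde b\,\partial\chi\Big].
\end{align*}
The bracket tends to zero in $L^2$ by dominated convergence, and $\PP$ annihilates the gradient term.

On the other hand, $\dive(\chi^2\tilde\omega)=\partial(\chi^2)\cdot\tilde\omega$ has fixed compact support and tends to zero weakly in $L^2$. By Rellich's theorem it tends to zero strongly in $\dot H^{-1}(\R^3)$. Hence $(I-\PP)(\chi^2\tilde\omega)\to0$ in $L^2$. We conclude that
\begin{equation}\label{dec}
\chi^2\tilde\omega=\sum_l\PP\big((\chi\tilde a_l)\,\partial(\chi\tilde b_l)\big)+o(1)\qquad\text{in }L^2(\R^3).
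\end{equation}

Since $\tilde a_l,\tilde b_l\to0$ in $L^2$, Lemma \ref{ljac} bounds the upper limit of the $L^1_tL^2_x$ norm of the sum in \eqref{dec} by $Cm(\overline{\BB_r(z)})$. By \eqref{slice}, and by lower semicontinuity for $g$,
\[
\limsup_{\e\to0}\|\phi\tilde g\|_{L^\infty_tL^2_x}\lesssim\|\phi\|_{L^\infty}\,\eta(z,r)^{1/2}.
\]
Pair \eqref{dec} with $\phi\tilde g$, let $\e\to0$, and take the supremum over $|\phi|\le1$. This gives
\[
|\sigma|(\BB_r(z))\lesssim\eta(z,r)^{1/2}\,m(\overline{\BB_r(z)}).
\]
Lemma \ref{lden} shows that $|\sigma|(U\setminus S)=0$.
\end{proof}

\section{Proof of the Main Theorem \ref{t1}}

Parts (i) and (ii) are Proposition \ref{pcomp}.

\subsection{Proof of (iii)}

If $\Phi\in C_c^\infty(\R^n)$, then $\Phi(\ue)\to\Phi(u)$ boundedly and in $L^2_{loc}$. Hence, weakly in $L^2_{loc}$,
\begin{equation}\label{lims}
J^\e_\alpha\wto J_\alpha=\Pi(u)\partial_\alpha u=\partial_\alpha u,\qquad
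\Omega^\e_\alpha\wto\Omega_\alpha=K_{\partial_\alpha u}.
\end{equation}
Fix a ball $U\subset\R^3$. The subsequences extracted below do not change $u$.

Let $G^\e,\omega^\e$ be given by Lemma \ref{lgauge} for $\Omega^\e$. An $L^2$ field with divergence in $L^1$ satisfies the product rule with any function in $H^1\cap L^\infty$, as one sees by mollifying that function. Thus \eqref{mom} becomes
\begin{equation}\label{gauged}
\partial^\alpha(G^\e J^\e_\alpha)=\omega^{\e,\alpha}G^\e J^\e_\alpha+G^\e\mathcal R^\e\qquad\text{in }U.
\end{equation}
We may assume that $G^\e\to G\in H^1(U;SO(n))$ weakly in $H^1$ and almost everywhere. Then, weakly in $L^2(U)$,
\[
G^\e J^\e_\alpha\wto GJ_\alpha,\qquad
\omega^\e_\alpha\wto\omega_\alpha=(\partial_\alpha G+G\Omega_\alpha)G^T.
\]

Choose $\Phi\in C_c^\infty(\R^n;\R^n)$ equal to the identity near the supports of the $K^i$. Then $\Omega^\e=\sum_iK^i(\ue)\,\partial\Phi_i(\ue)$. Each matrix entry of $\omega^\e$ is therefore a finite sum of terms $a^\e\partial b^\e$, with $a^\e,b^\e$ bounded in $H^1\cap L^\infty$. Also $|G^\e J^\e|^2\lesssim\ee$. We may thus apply Proposition \ref{pdef} entry by entry, including the signs of the Minkowski metric in $g^\e$.

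By \eqref{mom}, any weak limit of $G^\e\mathcal R^\e$ is a measure whose total variation is bounded by $C\kappa$. By Proposition \ref{pkappa} it is concentrated on $S$. Passing to the limit in \eqref{gauged}, we find that
\[
\partial^\alpha(GJ_\alpha)-\omega^\alpha GJ_\alpha
\]
is a Radon measure concentrated on $S\cap U$. It is also the sum of the divergence of an $L^2$ field and an $L^1$ function. Lemma \ref{lcap} shows that it vanishes.

We now multiply by $G^T$, using the same product rule and the identity $(\partial G^T)G+G^T\partial G=0$. This gives $\partial^\alpha J_\alpha=\Omega^\alpha J_\alpha$. By \eqref{lims} and \eqref{kato},
\[
\Box u=K_{\partial^\alpha u}\,\partial_\alpha u=A_u(\partial^\alpha u,\partial_\alpha u)\qquad\text{in }U.
\]
Since $U$ is arbitrary, $u$ is a weak wave map. \qed

\subsection{Proof of (iv)}

We use solutions independent of $x$. The argument is the usual equipartition of energy for strongly constrained motion \cite{RU,Ta,Bo}. We need it only for short times, so no nonresonance assumption is required.

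The number of distinct eigenvalues of $M$ is bounded and lower semicontinuous. It is therefore locally constant on a dense open subset of $N$, and \eqref{spec} holds locally on that set. If all the $\nabla^N\lambda_j$ vanished there, the smooth functions $\tr M^q$, $1\le q\le n$, would be constant on $N$, and $F$ would have constant spectrum. So, after relabelling, there are $V$ and $p_0\in V$ with $\nabla^N\lambda_1(p_0)\ne0$.

Let $\ue(t)$ solve \eqref{pen} with $\ue(0)=p_0$ and $\dot u^\e(0)=\nu_0$, where $\nu_0$ is a unit vector in the range of $P_1(p_0)$. Then $\ee=1/2$, so (ID) holds, and $\ue=p+\nu$ with $\nu=O(\e)$ and $\dot p=O(1)$. For $0\le t\le t_0$, with $t_0>0$ independent of $\e$, the point $p(t)$ stays in a compact subset of $V$. Evaluate $P_j$ and $\lambda_j$ at $p(t)$. The equation gives
\begin{align*}
\frac d{dt}(P_j\dot u^\e)&=-\e^{-2}\lambda_jP_j\nu+O(1)&&(j\ge0),\\
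\frac d{dt}(P_j\nu)&=P_j\dot u^\e+O(\e)&&(j\ge1).
\end{align*}
The case $j=0$ yields $\Pi\dot u^\e=O(t)$.

For $j\ge1$ put $k_j=|P_j\dot u^\e|^2$ and $q_j=\e^{-2}\lambda_j|P_j\nu|^2$. Then
\[
\frac d{dt}(k_j+q_j)=O(1),\qquad
\frac d{dt}(P_j\nu\cdot P_j\dot u^\e)=k_j-q_j+O(\e).
\]
Using the initial values and $P_j\nu\cdot P_j\dot u^\e=O(\e)$, we obtain
\[
\int_0^tq_1\,ds=\frac t2+O(t^2+\e),\qquad
\int_0^tq_j\,ds=O(t^2+\e)\quad(j\ge2).
\]
By Lemma \ref{lgeo},
\[
\frac d{dt}\big(X(\ue)\dot u^\e\big)=-\frac12\sum_{j\ge1}q_j\,\nabla^N\log\lambda_j(p)+O(t^2+\e).
\]
Integrating, and using $p(t)=p_0+O(t)$, we see that every limit satisfies
\[
\dot u(t)=-\frac t4\,\nabla^N\log\lambda_1(p_0)+O(t^2).
\]
Its speed is not constant. A weak wave map independent of $x$ is a geodesic and has constant speed, so $u$ is not a weak wave map. \qed

\section{Failure in higher dimensions: proof of the Main Theorem \ref{t2}}

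When $d\ge3$, an excursion of order one away from $N$ on a ball of radius $\e$ costs energy of order $\e^{d-2}$. We place a lattice of such excursions in the data. Each has more charge than energy, as in Coleman's criterion for $Q$-balls \cite{Co}. The spacing is the critical one of Cioranescu and Murat \cite{CM}. The conservation laws will then prevent the limit from going around $N$.

\subsection{Step 1: the potential}

Write points of $\R^4=\C\times\C$ as $(v,\psi)$. Fix $b\in C_c^\infty((1,3))$ with $0\le b(s)\le\frac38s^2$ and $b(2)=\frac32$. Fix also $\chi\in C_c^\infty(\C)$, supported in the open unit disc, with $0\le\chi\le1$ and $\chi(0)=1$.

Let $L\ge2$, to be chosen later. Let $W$ be smooth on $\C$, positive for $|v|<1$, and equal to $\frac12(|v|-L)^2$ for $|v|\ge1$. Define
\[
F(v,\psi)=W(v)+\tfrac12|\psi|^2-\chi(v-L)\,b(|\psi|).
\]
Then $F\ge W+\frac18|\psi|^2$, so $N=\{|v|=L,\ \psi=0\}$. Hypothesis (H) and assertion (i) hold.

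\subsection{Step 2: the data}

Take $h\in C_c^\infty(B_{R+1})$ with $0\le h\le2$, $|\nabla h|\le3$ and $h=2$ on $B_R$. Set
\[
Q=\frac12\int h^2\,dx,\qquad
E=\int\Big(\frac18h^2+\frac12|\nabla h|^2+\frac12h^2-b(h)\Big)dx.
\]
On $B_R$ the densities of $Q$ and $E$ are $2$ and $1$ respectively. Hence $Q-E\ge|B_R|-CR^{d-1}$ for $R\ge1$. We fix $R$ so that
\begin{equation}\label{QE}
Q\ge E+1.
\end{equation}
Neither $Q$ nor $E$ depends on $L$.

Let $\ell=\e^{(d-2)/d}$, so that $\ell\to0$ and $\ell/\e\to\infty$. For small $\e$ take $\ell\mathbb Z^d$-periodic data, given on $T=[-\ell/2,\ell/2]^d$ by
\[
v^\e(0)=L,\qquad\partial_tv^\e(0)=i,\qquad
\psi^\e(0)=h(x/\e),\qquad\partial_t\psi^\e(0)=\frac i{2\e}\,h(x/\e).
\]
The solution is periodic. Denote the mean over $T$ by $\langle\cdot\rangle$. Energy is conserved. Since $\Box\psi^\e$ is a real multiple of $\psi^\e$, so is the charge $\int_T\operatorname{Im}(\overline{\psi^\e}\partial_t\psi^\e)$. As $\ell^d=\e^{d-2}$, for all $t$ we have
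\begin{equation}\label{cons}
\langle\ee\rangle=\frac12+E,\qquad
\e^{-1}\big\langle\operatorname{Im}(\overline{\psi^\e}\partial_t\psi^\e)\big\rangle=Q.
\end{equation}
The support of $\psi^\e(0)$ occupies a vanishing fraction of space. Thus (ID) holds with $u_0=(L,0)$ and $u_1=(i,0)$.

\subsection{Step 3: a forbidden region}

We claim that, if $L$ is large enough,
\begin{equation}\label{forb}
|\langle v^\e(t)\rangle+L|\ge1\qquad\text{for all }t\text{ and all small }\e.
\end{equation}
Pointwise,
\[
\tfrac12|\partial_t\psi^\e|^2+\tfrac1{2\e^2}|\psi^\e|^2\ge\e^{-1}\operatorname{Im}(\overline{\psi^\e}\partial_t\psi^\e).
\]
Let $Z_t=\{x\in T:|v^\e(t,x)-L|<1\}$. By \eqref{cons} and $\e^2\ell^d=\e^d$,
\[
\frac12+E\ge Q-\e^{-2}\big\langle\chi(v^\e-L)\,b(|\psi^\e|)\big\rangle
\ge Q-\|b\|_{L^\infty}\,\e^{-d}|Z_t|.
\]
Together with \eqref{QE}, this gives
\begin{equation}\label{low}
\e^{-d}|Z_t|\ge\frac1{2\|b\|_{L^\infty}}.
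\end{equation}

Suppose that \eqref{forb} fails at time $t$. Then $|v^\e-\langle v^\e\rangle|\ge2L-2\ge L$ on $Z_t$. The Sobolev--Poincar\'e inequality on $T$ with exponent $2^*=2d/(d-2)$ has a constant independent of $\ell$. With \eqref{cons} it yields
\[
L^{2^*}|Z_t|\le C_d\Big(\int_T|\nabla v^\e|^2dx\Big)^{d/(d-2)}\le C_d(1+2E)^{d/(d-2)}\,\e^d.
\]
This contradicts \eqref{low} once $L$ is large in terms of $d$, $E$ and $b$. We fix such an $L$, and \eqref{forb} follows.

\subsection{Step 4: conclusion}

Let $u$ be any limit given by Proposition \ref{pcomp}. By Poincar\'e's inequality on each cell, $\ue-\langle\ue\rangle=O(\ell)$ in $L^2_{loc}$, uniformly in time. Thus $u$ is independent of $x$, and $u(t)=\lim\langle\ue(t)\rangle$. Proposition \ref{pcomp} also gives $u(0)=(L,0)$ and $\partial_tu(0)=(i,0)$.

If $u$ were a weak wave map, it would be the geodesic $(L\exp(it/L),0)$. This curve reaches $(-L,0)$ at time $\pi L$, which contradicts \eqref{forb}. \qed

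\end{document}
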